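\documentclass[letterpaper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\supp}{supp}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\K}{\mathbf{K}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\ft}{\widehat}
\newcommand{\les}{\lesssim}
\newcommand{\eps}{\varepsilon}
\newcommand{\ld}{\lambda}
\newcommand{\dl}{\delta}

\begin{document}

\title{A short proof of Strichartz estimates on irrational tori}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the Strichartz estimates of Guo, Oh, and Wang on
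$d$-dimensional irrational tori. It yields the scaling-invariant estimate
for every $p\ge \frac{2(d+4)}{d}$, which covers all their cases with no
$\eps$-loss. We show by elementary means that the one-dimensional
Schr\"odinger kernel obeys a weak $L^4$ bound in time, and we insert this
bound in the usual Euclidean argument. The circle method, divisor
estimates, and decoupling are not needed.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}

The local theory of the nonlinear Schr\"odinger equation
\[
i\partial_t u-\Delta u=\pm|u|^{2k}u,\qquad u|_{t=0}=u_0\in H^s(M),
\]
rests on space-time bounds for the linear flow $e^{-it\Delta}$. On
$M=\R^d$, these go back to Strichartz \cite{Str} and now have a
standard proof in three steps \cite{GV,KT}. One interpolates the
dispersive estimate
\begin{equation}\label{disp}
\|e^{-it\Delta}f\|_{L^\infty(\R^d)}\les |t|^{-\frac d2}\|f\|_{L^1(\R^d)}
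\end{equation}
with the conservation of mass, applies the Hardy--Littlewood--Sobolev
inequality in time, and concludes by duality.

On the torus $\T^d=(\R/\Z)^d$, the kernel of the flow refocuses near
rational times, and \eqref{disp} fails. Bourgain \cite{Bo93} analyzed this
refocusing by the circle method. For functions with frequencies in
$[-N,N]^d$, he obtained, among other results, the \emph{scaling-invariant}
estimate
\begin{equation}\label{Str}
\|e^{-it\Delta}f\|_{L^p(I\times\T^d)}
\les N^{\frac d2-\frac{d+2}{p}}\|f\|_{L^2(\T^d)}
\end{equation}
on the standard torus for $p>\frac{2(d+4)}d$. Here and below, $I$ is a
compact interval.

\subsection{Strichartz estimates on irrational tori}

After a dilation of each variable, the linear flow on a rectangular torus
with arbitrary side lengths becomes the following flow on $\T^d$:
\begin{equation}\label{flow}
e^{-it\Delta}f(\bx)=\sum_{\bn\in\Z^d}\ft f(\bn)\,
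e\big(\bn\cdot\bx+Q(\bn)t\big),
\qquad Q(\bn)=\sum_{j=1}^d\theta_jn_j^2,
\end{equation}
where $e(y)=e^{2\pi iy}$ and $\theta_j>0$. This setting was first studied by
Bourgain \cite{Bo07} and Catoire--Wang \cite{CW}. The result that concerns
us is the following.

\begin{theorem}[Guo--Oh--Wang {\cite[Theorem 1.2]{GOW}}]\label{THM:GOW}
Let $C_0^{-1}\le\theta_j\le C_0$ and $\supp\ft f\subset[-N,N]^d$.

\smallskip\noindent
\textup{(i)} The estimate \eqref{Str} holds if $d=2$ and $p>\frac{20}3$,
if $d=3$ and $p>\frac{16}3$, if $d=4$ and $p>4$, and if $d\ge5$ and
$p\ge4$.

\smallskip\noindent
\textup{(ii)} For each $\eps>0$, it holds with an extra factor $N^\eps$ if
$d=2$ and $p\ge\frac{20}3$, and if $(d,p)=(3,\frac{16}3)$ or $(4,4)$.
\end{theorem}

We know of three routes to this theorem. The proof in \cite{GOW} combines,
for $d\ge3$, a lattice point count with moments of Weyl sums evaluated by
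the circle method. For $d=2$, it uses Ramanujan sums, the distribution of
a divisor function, and the $L^4$ estimate of \cite{CW}. The second route
is the decoupling theorem of Bourgain--Demeter \cite{BD}, followed by the
$\eps$-removal argument of Killip--Vi\c{s}an \cite{KV}. It gives
\eqref{Str} in the optimal range $p>\frac{2(d+2)}d$.

The third route is the closest to ours. Liu--Zheng \cite{LZ} recently
proved \eqref{Str} for $p\ge\frac{2(d+4)}d$ without decoupling. They treat
forms $Q$ with equally many positive and negative coefficients, but their
argument depends only on the modulus of the kernel and so applies to
positive forms too. Following \cite{Bo93,KV}, they start from Dirichlet's
lemma and Bourgain's pointwise bound on Weyl sums, and decompose the kernel
dyadically into major arcs. They then estimate the time convolution with
each piece by means of its Fourier transform, divisor bounds, and an atomic
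decomposition.

Our purpose is to prove the following statement with none of these tools.

\begin{theorem}\label{THM:main}
Let $d\ge1$, and let $\theta_1,\dots,\theta_d$ be real numbers with
$C_0^{-1}\le|\theta_j|\le C_0$. Then \eqref{Str} holds for all
\[
p\ge p_d:=\frac{2(d+4)}{d},
\]
all $N\ge1$, and all $f$ with $\supp\ft f\subset[-N,N]^d$. The implicit
constant depends only on $d$, $C_0$, and $|I|$.
\end{theorem}

Since $p_2=6$, $p_3=\frac{14}3$, $p_4=4$, and $p_d<4$ for $d\ge5$, this
contains both parts of Theorem \ref{THM:GOW}, the second with $\eps=0$. It
also contains \cite[Proposition B.1]{GOW}, which reaches $p>\frac{14}{3}$
for $d=3$ when $\theta_1=\theta_2$. In view of the works above, the
contribution of this paper is the proof rather than the range of exponents.

The idea is that the Euclidean argument does not need the pointwise decay
in \eqref{disp}. It only uses the measure of the set of times at which the
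kernel is large. On $\R$, the supremum of the kernel is $c|t|^{-1/2}$,
which lies in weak $L^2$. On $\T$, we show that it lies in weak $L^4$, with
norm $O(N^{1/2})$. A bound of this kind is insensitive to the location of
the bad times, so no decomposition of the kernel is required, and the
arithmetic of the $\theta_j$ plays no role.

Several ingredients come from earlier work. Interpolating at fixed time,
and reducing the product kernel to a single factor, are steps taken in
\cite{KV,LZ}. The weak $L^4$ bound itself could be deduced from
\cite[Lemma 3.18]{Bo93} by summing over arcs, and the exponent $4$ is
familiar from the limit distribution of theta sums \cite{Mar}. Our direct
proof of it uses Weyl differencing, carried out by a large sieve device in
the style of Gallagher \cite{Gal} and Bombieri--Iwaniec \cite{BI}.
Controlling a Weyl sum by a count of lattice points is Davenport's method;
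see G\"otze \cite{Go} for measure estimates obtained in this way, and
\cite{DGGM} for its use in Strichartz estimates.

In Subsection \ref{SUB:1}, we state the weak $L^4$ bound and deduce
Theorem \ref{THM:main}. In Subsection \ref{SUB:2}, we prove the bound.

\section{Strichartz estimates}

We write $\|y\|$ for the distance from $y$ to $\Z$, and $|E|$ for the
Lebesgue measure of a set $E$. Besides the inequalities of H\"older and
Bessel, we use two textbook results. One is the Riesz--Thorin theorem. The
other is the weak Young inequality, which is the
Hardy--Littlewood--Sobolev inequality for a general kernel
\cite[Section 4.3]{LL}: if $2<p<\infty$ and $w,G\ge0$ are measurable on
$\R$, then
\begin{equation}\label{Young}
\iint w(t-s)G(s)G(t)\,ds\,dt
\le C_p\Big(\sup_{\ld>0}\ld\,\big|\{w>\ld\}\big|^{\frac2p}\Big)
\|G\|_{L^{p'}(\R)}^2 .
\end{equation}

\subsection{A level set estimate for the kernel}\label{SUB:1}

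We may assume that $N$ is a positive integer. Let $J=\Z\cap[-N,N]$ and
$L=\#J=2N+1$. We cut off the frequencies with the Fej\'er weight
\begin{equation}\label{sigma}
\sigma_n=\frac1L\,\#\big\{(m,h)\in J^2:\ m+h=n\big\}
=\max\Big(1-\frac{|n|}L,\,0\Big).
\end{equation}
Thus $0\le\sigma_n\le1$ on $\Z$, and $\sigma_n\ge\frac12$ on $J$. Set
\[
K(x,t)=\sum_{n\in\Z}\sigma_n\,e(nx+n^2t),
\qquad K^*(t)=\sup_{x\in\T}|K(x,t)|.
\]
The function $K^*$ is continuous and has period $1$. The next proposition
is our substitute for \eqref{disp}.

\begin{proposition}\label{PROP:level}
For all $\ld>0$, we have, with an absolute implicit constant,
\[
\big|\{t\in[0,1]:\ K^*(t)>\ld\}\big|\les N^2\ld^{-4}.
\]
\end{proposition}

We postpone its proof and first derive the theorem.

\begin{proof}[Proof of Theorem \ref{THM:main}]
Let $u=e^{-it\Delta}f$. We begin with $p=p_d$, for which
\begin{equation}\label{exp}
d\Big(1-\frac2p\Big)=\frac8p
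\qquad\text{and}\qquad
\frac d2-\frac{d+2}p=\frac2p.
\end{equation}
Put $\sigma_\bn=\sigma_{n_1}\cdots\sigma_{n_d}$ and
\[
\K_t(\bx)=\sum_{\bn\in\Z^d}\sigma_\bn\,e\big(\bn\cdot\bx+Q(\bn)t\big)
=\prod_{j=1}^dK(x_j,\theta_jt).
\]
Convolution with $\K_t$ has norm at most $1$ on $L^2(\T^d)$, and norm at
most $\max_jK^*(\theta_jt)^d$ from $L^1(\T^d)$ to $L^\infty(\T^d)$. By the
Riesz--Thorin theorem and \eqref{exp}, for $|t|\le|I|$ we have
\begin{equation}\label{fixed}
\|\K_t*\phi\|_{L^p(\T^d)}\le w(t)\|\phi\|_{L^{p'}(\T^d)},
\qquad
w(t):=\ind_{\{|t|\le|I|\}}\max_jK^*(\theta_jt)^{\frac8p}.
\end{equation}
As $t$ ranges over $[-|I|,|I|]$, the point $\theta_jt$ stays in at most
$2|\theta_j||I|+1$ periods of $K^*$. Hence Proposition \ref{PROP:level}
gives
\begin{equation}\label{weak}
\big|\{w>\ld\}\big|
\le\sum_{j=1}^d\Big(2|I|+\frac1{|\theta_j|}\Big)
\big|\{t\in[0,1]:\ K^*(t)>\ld^{\frac p8}\}\big|
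\les N^2\ld^{-\frac p2}.
\end{equation}

Now take $F\in L^{p'}(I\times\T^d)$. Let
$G(t)=\ind_I(t)\|F(t)\|_{L^{p'}(\T^d)}$ and
\[
c_\bn=\int_I\int_{\T^d}F(\bx,t)\,e\big(-\bn\cdot\bx-Q(\bn)t\big)\,d\bx\,dt .
\]
Since $\ft f$ is supported in $J^d$, where $\sigma_\bn\ge2^{-d}$, the
Cauchy--Schwarz inequality yields
\[
\bigg|\int_I\int_{\T^d}u\overline F\,d\bx\,dt\bigg|^2
=\bigg|\sum_{\bn\in J^d}\ft f(\bn)\overline{c_\bn}\bigg|^2
\le2^d\|f\|_{L^2}^2\sum_{\bn\in\Z^d}\sigma_\bn|c_\bn|^2 .
\]
We expand the last sum and apply \eqref{fixed}, then \eqref{Young} and
\eqref{weak}:
\begin{align*}
\sum_{\bn\in\Z^d}\sigma_\bn|c_\bn|^2
&=\int_I\int_I\big\langle\K_{t-s}*F(s),F(t)\big\rangle_{L^2(\T^d)}\,ds\,dt\\
&\le\iint w(t-s)G(s)G(t)\,ds\,dt
\les N^{\frac4p}\|F\|_{L^{p'}(I\times\T^d)}^2 .
\end{align*}
By duality, $\|u\|_{L^p(I\times\T^d)}\les N^{2/p}\|f\|_{L^2}$. In view of
\eqref{exp}, this is \eqref{Str} for $p=p_d$.

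Finally, $\|u\|_{L^\infty}\le L^{d/2}\|f\|_{L^2}$ by the Cauchy--Schwarz
inequality, which is \eqref{Str} for $p=\infty$. The exponent of $N$ in
\eqref{Str} is affine in $\frac1p$, so H\"older's inequality gives all
$p$ between $p_d$ and $\infty$.
\end{proof}

\begin{remark}
The same proof gives mixed norm estimates. Suppose that $2<q<\infty$,
$2<r\le\infty$, and $\frac4q+\frac dr=\frac d2$. Then
$d(1-\frac2r)=\frac8q$. Using the exponent $r$ in space and $q$ in time,
we obtain
\[
\|e^{-it\Delta}f\|_{L^q_t(I;L^r_\bx(\T^d))}\les N^{\frac2q}\|f\|_{L^2(\T^d)}.
\]
The case $(d,q,r)=(3,\frac{16}3,4)$ is the endpoint of the estimate in
\cite{Bo07}. It appears with a logarithmic loss in
\cite[Proposition 2.2]{GOW}.
\end{remark}

\begin{remark}
Interpolating the case $p=p_d$ with the conservation of mass bounds the
$L^p$ norm by a multiple of $N^{\frac d4-\frac d{2p}}\|f\|_{L^2}$ for
$2\le p\le p_d$. We thus recover \cite[Theorem 1.1]{LZ} as well. The known
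example showing that this is sharp also marks the limit of our method. Let
$d$ be even, $\theta_j=(-1)^j$, and
\[
f(\bx)=\prod_{k=1}^{d/2}\ \sum_{n\in J}e\big(n(x_{2k-1}+x_{2k})\big).
\]
Then $e^{-it\Delta}f=f$ and
$\|f\|_{L^p}\sim N^{\frac d4-\frac d{2p}}\|f\|_{L^2}$, so \eqref{Str} fails
for $2\le p<p_d$. In even dimensions, any proof that goes below $p_d$ must
therefore use the signs of the $\theta_j$.
\end{remark}

\subsection{Proof of Proposition \ref{PROP:level}}\label{SUB:2}

Let $\dl=\frac1{5N}$, and define
\[
B(t)=\big\{h\in\{1,\dots,2N\}:\ \|ht\|\le\dl\big\},
\qquad M(t)=\#B(t).
\]
We show that the kernel can be large only when $M$ is large, and that $M$
is rarely large.

\begin{lemma}\label{LEM:1}
For all $t\in\R$, we have $K^*(t)^2\le20N\big(1+2M(2t)\big)$.
\end{lemma}

\begin{proof}
Fix $x$ and $t$, and let $b_h=e(hx+h^2t)$. By \eqref{sigma},
\[
K(x,t)=\frac1L\sum_{m,h\in J}b_{m+h}=\frac1L\sum_{m\in J}b_mS_m,
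\qquad\text{where } S_m=\sum_{h\in J}b_h\,e(2hmt).
\]
Hence $|K(x,t)|^2\le\frac1L\sum_{m\in J}|S_m|^2$.

Let $\chi$ be the indicator function of the arc
$\{y\in\T:\|y\|\le\frac\dl2\}$, and put
\[
g(y)=\sum_{h\in J}b_h\,\chi(y+2ht).
\]
Then $\ft g(m)=\ft\chi(m)S_m$. For $m\in J$, we have
$\ft\chi(m)=\int_{-\dl/2}^{\dl/2}\cos(2\pi my)\,dy\ge\frac\dl2$, because
$|2\pi my|\le\frac\pi5$ in the integral. The translates of the arc indexed
by $h$ and $h'$ are disjoint unless $\|2(h-h')t\|\le\dl$. For each
$h\in J$, at most $1+2M(2t)$ values of $h'\in J$ satisfy this condition.
Therefore, by Bessel's inequality,
\[
\frac{\dl^2}4\sum_{m\in J}|S_m|^2
\le\|g\|_{L^2(\T)}^2
\le\sum_{h,h'\in J}\int_\T\chi(y+2ht)\chi(y+2h't)\,dy
\le\dl L\big(1+2M(2t)\big).
\]
The lemma follows, since $4/\dl=20N$.
\end{proof}

\begin{lemma}\label{LEM:2}
For all $\mu>0$, we have $\big|\{t\in[0,1]:\ M(t)\ge\mu\}\big|\le\mu^{-2}$.
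\end{lemma}

\begin{proof}
Suppose that $M(t)\ge\mu$. For $h\in B(t)$, let $a_h$ be the integer
nearest to $ht$. If $h,h'\in B(t)$, then
\[
|h'a_h-ha_{h'}|=\big|h'(a_h-ht)-h(a_{h'}-h't)\big|\le4N\dl<1,
\]
so this integer vanishes. All the fractions $a_h/h$ are thus equal to one
reduced fraction $a/q$, with $q\ge1$. In particular, $B(t)$ consists of
multiples of $q$, and its largest element $H$ satisfies
$\mu q\le H\le2N$. It follows that
\[
q\le\frac{2N}\mu
\qquad\text{and}\qquad
\|qt\|\le|qt-a|=\frac qH\,|Ht-a_H|\le\frac\dl\mu .
\]
For each $q$, the second condition confines $t\in[0,1]$ to a set of measure
at most $2\dl/\mu$. Summing over $1\le q\le 2N/\mu$ gives the bound
$4N\dl\mu^{-2}\le\mu^{-2}$.
\end{proof}

We can now prove Proposition \ref{PROP:level}. If $\ld^2\le40N$, then
$N^2\ld^{-4}\ge40^{-2}$ and the claim is trivial. If $\ld^2>40N$ and
$K^*(t)>\ld$, then Lemma \ref{LEM:1} gives $M(2t)\ge\ld^2/(80N)$. The map
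$t\mapsto2t$ preserves the Lebesgue measure on $\T$, so Lemma \ref{LEM:2}
shows that these $t\in[0,1]$ form a set of measure at most
$80^2N^2\ld^{-4}$. \qed

\end{document}
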